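\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The range of validity of the D'Angelo conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the first target dimension in which the D'Angelo
conjecture fails for maps from $\BB^n$ is $2^{n^2+O(n\log n)}$. More
precisely, for $n\ge 10$ every rational proper holomorphic map from
$\BB^n$ to $\BB^N$ has degree at most $\frac{N-1}{n-1}$ if
$N<(2^n/n^4)^{n-1}$, and this is false for every $N\ge 2^{n^2}$. For
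all $N\ge n\ge2$ we also construct maps of degree at least
$2^{-n-5}N^{1+1/n}$.
\end{abstract}

\section{Introduction}

Write $\BB^n$ for the unit ball of $\CC^n$ and $Rat(\BB^n,\BB^N)$ for
the set of rational proper holomorphic maps $\BB^n\to\BB^N$, where
$2\le n\le N$. If $F=(P_1,\dots,P_N)/Q$ in lowest terms, its {\it
degree} $\deg(F)$ is the largest of the degrees of $P_1,\dots,P_N,Q$.
Let $D_n(N)$ be the largest degree of a map in $Rat(\BB^n,\BB^N)$. It
is finite by a theorem of Forstneri\v c \cite{Fo89}. The D'Angelo
conjecture predicts that $D_2(N)\le 2N-3$ and that
\begin{equation}\label{conj}
D_n(N)\le \frac{N-1}{n-1}\qquad\text{for } n\ge3.
\end{equation}
With $z'=(z_1,\dots,z_{n-1})$, the Whitney maps
$(z',z'z_n,\dots,z'z_n^{d-1},z_n^d)$ show that
\begin{equation}\label{whitney}
D_n(N)\ge \Big\lfloor\frac{N-1}{n-1}\Big\rfloor .
\end{equation}

For monomial maps the conjectured bounds were proved by
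D'Angelo--Kos--Riehl \cite{DKR03} and Lebl--Peters \cite{LP12}, and for
maps of geometric rank one with $n\ge3$ by Huang--Ji--Xu \cite{HJX06}.
For arbitrary maps, Meylan \cite{Me06} and D'Angelo--Lebl \cite{DL09}
obtained $D_n(N)\le\frac{N(N-1)}{2(2n-3)}$. In low codimension,
(\ref{conj}) was verified one gap interval at a time. The work in
\cite{Hu99,HJ01,HJX06,AHJY16} covers $N\le 3n-3$ for $n\ge4$. Ji--Yin
\cite{JY19} reached the end of the third gap interval by proving that
$D_n(4n-6)\le3$ for $n\ge7$.

The conjecture is now known to be false in general. Grundmeier
\cite{Gr26} showed that $D_3(11)\ge 6$ and that $D_2(N)$ grows at least
like $N^{3/2}$. Chen--Gao--Yin--Yuan \cite{CGYY26} proved (\ref{conj})
in the range
\begin{equation}\label{oldrange}
N<n^2+\binom{n-2}{2},
\end{equation}
and showed that, for $n\ge3$, some $c_n>0$ and all large $N$,
\begin{equation}\label{oldbounds}
c_nN^{1+\frac1{n(n-1)}}\le D_n(N)\le
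\frac{N-1}{n-1}\big((n-1)!\,N\big)^{\frac1{n-1}} .
\end{equation}
Thus for each $n\ge3$ there is a smallest $N$ for which (\ref{conj})
fails. We denote it by $N_0(n)$. Our main result says that the
conjecture remains true far beyond (\ref{oldrange}).

\begin{thm}\label{mainthm}
Let $n\ge7$ and $k_n=\max\{3,\lfloor 2^n/n^3\rfloor\}$. If $F\in
Rat(\BB^n,\BB^N)$ with
\[
N<\binom{n-1+k_n}{n-1},
\]
then $\deg(F)\le\frac{N-1}{n-1}$. Hence
$D_n(N)=\lfloor\frac{N-1}{n-1}\rfloor$ in this range.
\end{thm}

This range is larger than (\ref{oldrange}) for every $n\ge7$. For
$n=20$, the results of \cite{JY19} and \cite{CGYY26} reach $N=74$ and
$N=552$, while Theorem \ref{mainthm} reaches beyond $N=10^{23}$. On the
logarithmic scale the range is asymptotically optimal.

\begin{thm}\label{threshold}
If $n\ge3$, then (\ref{conj}) fails for every
$N\ge4(n+1)\binom{n+3\cdot2^n}{n}$. For $n\ge10$ it fails for every
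$N\ge2^{n^2}$, and
\[
\Big(\frac{2^n}{n^4}\Big)^{n-1}\le N_0(n)\le 2^{n^2}.
\]
In particular, $\log_2N_0(n)=n^2+O(n\log n)$.
\end{thm}

The same arguments improve the exponent on the left of
(\ref{oldbounds}), and gain an exponentially small factor on the right.

\begin{thm}\label{growth}
For all $N\ge n\ge2$,
\[
D_n(N)\ge 2^{-n-5}N^{1+\frac1n}.
\]
For all $N\ge n\ge14$,
\[
D_n(N)\le\frac{N-1}{n-1}+5n^22^{-n}N^{1+\frac1{n-1}}.
\]
\end{thm}

We do not determine the exact growth exponent for fixed $n$, which lies
between $1+\frac1n$ and $1+\frac1{n-1}$. Nor do we enlarge
(\ref{oldrange}) for $3\le n\le6$.

The upper bounds start from the method of \cite{Me06,CGYY26} and the
orthogonality viewpoint of Gao--Ng \cite{GN21}. The degree is bounded
by orders of vanishing attached to the complex tangent lines at a
boundary point. The new step is to average over all these lines and to
apply the linear programming method of Delsarte--Goethals--Seidel
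\cite{DGS75} to the resulting family of orthogonal projections. Each
order of vanishing supplies one more linear constraint, and Wilson
polynomials \cite{Wi80} combine the constraints almost optimally. A
commutative relative of this step is Witsenhausen's problem \cite{Wi74}
on spherical sets without orthogonal pairs, for which Frankl--Wilson
\cite{FW81} obtained an exponential bound by other means.

For the lower bounds we follow \cite{Gr26} in first building a matrix
function which is isometric on the sphere, and then feeding its output
back into its input. The examples in \cite{Gr26,CGYY26} are
polynomial. Our gain comes from using many polar hyperplanes, all of
which share a single polynomial correction.

Section 2 collects the known material that we need. In Section 3 we
deduce the three theorems from Propositions \ref{propLP},
\ref{proppoly} and \ref{propex}. These propositions are proved in
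Sections 4, 5 and 6.

\section{Preliminaries}

Let $n\ge3$, $F\in Rat(\BB^n,\BB^N)$ and $d=\deg(F)$. Throughout the
paper we put
\[
m=n-1.
\]
Give $\CC^{n+1}$ and $\CC^{N+1}$ the Hermitian forms $\la
z,w\ra=-z_0\ov{w_0}+\sum_{i\ge1}z_i\ov{w_i}$, and regard $\CC^n$ as the
subspace $\{z_0=0\}$. Homogenizing $(Q,P_1,\dots,P_N)$ gives a map
$\hat F:\CC^{n+1}\to\CC^{N+1}$ whose components are forms of degree $d$
without a common factor. It sends null vectors to null vectors, so
polarization gives
\begin{equation}\label{orth}
\la z,w\ra=0\quad\Longrightarrow\quad\la\hat F(z),\hat F(w)\ra=0 .
\end{equation}

Let $\xi\in\CC^n$ be a unit vector such that $o=(1,\xi)$ satisfies
$\hat F(o)\ne0$. Set
\[
V=\{v\in\CC^n: v\perp\xi\},\qquad H=o^\perp=\CC o\oplus V,\qquad
W=\hat F(o)^\perp/\CC\hat F(o).
\]
The induced forms on $V$ and $W$ are positive definite, $\dim V=m$ and
$\dim W=N-1$. By (\ref{orth}), $\hat F$ induces a polynomial map
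$f:H\to W$. For $0\ne v\in V$ let
\[
S_1(v)=\operatorname{span}\{f(to+v): t\in\CC\}\subset W .
\]
If $Z\in S_1(v)$, then by (\ref{orth}) the polynomial $z\mapsto\la
f(z),Z\ra$ on $H$ is divisible by $\la z,v\ra$. This polynomial
vanishes identically only if $Z\perp S_1(v)$, that is, only if $Z=0$.
For $a\ge1$ put
\[
S_a(v)=\{Z\in S_1(v):\ \la z,v\ra^a\text{ divides }\la f(z),Z\ra\}.
\]
These spaces depend only on $[v]\in\PP(V)$. They are obtained from
linear systems whose coefficients are polynomial in $v$. Hence, over a
nonempty Zariski open set $\Omega\subset\PP(V)$, they form smooth
vector bundles. Let $r_1\ge r_2\ge\cdots$ be their ranks.

Part (a) of the next lemma is \cite[(2.13)]{CGYY26}. Part (b) is the
argument of \cite{Me06} and \cite[\S\S2.2--2.3]{CGYY26}, with the
orders of vanishing counted separately. We include the proofs.

\begin{lem}\label{filtration}
For a suitable $\xi$ there is an integer $h\ge1$ such that
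\begin{enumerate}
\item[(a)] $r_a=0$ for $a>h$, and $N\ge\binom{m+h}{m}$;
\item[(b)] $d\le r_1+\dots+r_h$.
\end{enumerate}
\end{lem}

\begin{proof}
For arbitrary $\xi\in\CC^n$, parametrize $(1,\xi)^\perp$ by $(\la
z,\xi\ra,z)$ with $z\in\CC^n$. Let $L_\xi$ be the span of the
restrictions of the components of $\hat F$ to this hyperplane. For
$0\ne v\in\CC^n$, let $t_a(\xi,v)$ be the dimension of the space of
forms in $L_\xi$ divisible by $\la z,v\ra^a$. There is a nonempty
Zariski open set ${\cal U}\subset\CC^n\times\CC^n$ on which every $t_a$
is constant and on which the projective line through $(1,\xi)$ and $v$
misses the base locus of $\hat F$. Let $h$ be the largest $a$ with
$t_a>0$ on $\cal U$.

Since $U(n)$ is Zariski dense in the space of $n\times n$ matrices,
$\cal U$ contains an orthonormal pair. Let $\xi$ be its first vector.
After shrinking $\Omega$ we have $(\xi,v)\in\cal U$ for $[v]\in\Omega$,
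where $\cal U$ is taken invariant under scaling of $v$. The
conjugate-linear map $Z\mapsto\la f(\cdot),Z\ra$ embeds $S_1(v)$ in
$L_\xi$. Hence $r_a\le t_a$, and $r_a=0$ for $a>h$.

Fix a unit vector $v$ with $[v]\in\Omega$. Complete $\ell=\la z,v\ra$
to linear coordinates $\ell,y_1,\dots,y_m$ on $H$. As $t_h$ is locally
constant, there are nonzero forms $g_c$, holomorphic in a small
parameter $c\in\CC^m$, with $(\ell+\sum c_iy_i)^hg_c\in L_\xi$. Since
$t_{h+1}=0$, $\ell$ does not divide $g_0$. For $|\gamma|\le h$, applying
$\p_c^\gamma$ at $c=0$ gives an element of $L_\xi$ congruent to
\[
\frac{h!}{(h-|\gamma|)!}\,y^\gamma\ell^{h-|\gamma|}g_0
\pmod{\ell^{h-|\gamma|+1}} .
\]
These $\binom{m+h}{m}$ elements are linearly independent. On the other
hand, $\dim L_\xi\le N$ because $\hat F(H)\subset\hat F(o)^\perp$. This
proves (a).

For (b), let $g(t)=\hat F(o+tv)$. This vector polynomial has degree
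exactly $d$ and has no zeros. Its values span a space $E$ with
$E/\CC\hat F(o)=S_1(v)$. Let $E_a\subset E$ be the preimage of
$S_a(v)$, and let $e_0=(1,0,\dots,0)$. If $Y\in H$ and $Y\perp v$, then
$Y+\lambda(v+\ov te_0)$ is orthogonal to $o+tv$ for all $\lambda$ and
$t$. Differentiating (\ref{orth}) in $\ov\lambda$, we see that the
linear functional
\[
\phi_{j,Y}(t):\ Z\longmapsto\big\la Z,\ \p^{\,j}_{v+\ov te_0}\hat
F(Y)\big\ra,\qquad Z\in E,
\]
annihilates $g(t)$. It is a polynomial in $t$ of degree at most $j$.
The common kernel of the $\phi_{j,Y}(0)$ with $j<a$ and $Y$ arbitrary
is $E_a$. So for each $a$ we can choose $r_a-r_{a+1}$ functionals
$\phi_{a,Y}$ whose values at $t=0$ are independent on $E_a/E_{a+1}$.

Together the chosen functionals form an $r_1\times(r_1+1)$ polynomial
matrix which has rank $r_1$ at $t=0$ and annihilates $g$. Its vector of
signed maximal minors is a nonzero rational multiple of $g$. The
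multiplier is a polynomial, since $g$ has no zeros. Hence
$d\le\sum_aa(r_a-r_{a+1})=\sum_ar_a$.
\end{proof}

Next we recall the spherical functions of $\PP(V)=\CC\PP^{m-1}$; see
\cite{Ko73,DGS75}. Points of $\PP(V)$ are represented by unit vectors,
and integrals are taken with respect to the invariant probability
measure. Put
\[
\lambda_j=j(j+m-1),\qquad C_j=\binom{j+m-2}{j},\qquad j\ge0 .
\]

\begin{lem}\label{zonal}
The space $L^2(\PP(V))$ is the orthogonal sum of the eigenspaces ${\cal
H}_0,{\cal H}_1,\dots$ of the Laplacian. The eigenvalues are
proportional to $\lambda_j$, and ${\cal H}_0$ consists of the
constants. For $0\le t\le1$, let $M_tg(x)$ be the mean of $g$ over
$\{y:|\la x,y\ra|^2=t\}$. Then $M_t$ acts on ${\cal H}_j$ as
multiplication by the normalized Jacobi polynomial
\begin{equation}\label{jacobi}
R_j(t)=\frac{P_j^{(m-2,0)}(2t-1)}{P_j^{(m-2,0)}(1)}
=\frac{(-1)^j}{C_j}\sum_{i\ge0}\frac{t^i}{(i!)^2}
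\prod_{l=0}^{i-1}(\lambda_l-\lambda_j).
\end{equation}
\end{lem}

Finally, we need Dougall's very-well-poised ${}_5F_4$ sum
\cite[\S4.4]{Ba35}. With parameters $2\alpha$ and $\alpha-\beta_i$ it
reads as follows.

\begin{lem}\label{dougall}
Let $0<\beta_i<\alpha$ for $i=1,2,3$, and let
$\beta_1+\beta_2+\beta_3>\alpha-1$. Put
\begin{equation}\label{weight}
w(u)=\frac{\Gamma(u+\alpha)}{\Gamma(u-\alpha+1)}
\prod_{i=1}^3\frac{\Gamma(u-\beta_i)}{\Gamma(u+\beta_i+1)} .
\end{equation}
Then
\[
\sum_{u=\alpha,\alpha+1,\dots}2u\,w(u)=
\frac{\Gamma(1-\alpha+\beta_1+\beta_2+\beta_3)\prod_i\Gamma(\alpha-\beta_i)}
{\prod_{i<j}\Gamma(1+\beta_i+\beta_j)} .
\]
\end{lem}

\section{Proof of Theorems \ref{mainthm}--\ref{growth}}

We call a real polynomial $q$ {\it admissible} if $q(0)=1$,
$q(\lambda_1)=0$ and
\[
\theta(q):=m\,\sup_{j\ge2}\frac{|q(\lambda_j)|}{C_j}<\infty .
\]
The theorems follow from three propositions, whose proofs are
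postponed.

\begin{prop}\label{propLP}
Let $n\ge7$, and let $h$ and $r_a$ be as in Lemma \ref{filtration}. For
$2\le a\le h$ let $q_a$ be an admissible polynomial of degree less than
$a$, and put
\[
\theta_a=\theta(q_a),\qquad
\eta=\sum_{a=2}^h\Big(\theta_a+\frac76\,\theta_a^2\Big).
\]
Then
\[
r_1+\dots+r_h\le\max\{1,\eta\}\,\frac{N-1}{n-1}.
\]
\end{prop}

\begin{prop}\label{proppoly}
{\rm(a)} If $m\ge6$, then $q_2(\lambda)=1-\lambda/m$ is admissible, and
$\theta(q_2)=\frac{2(m+2)}{m(m-1)}$.

{\rm(b)} If $m\ge13$ and $3\le a\le\frac m2-1$, there is an admissible
polynomial $q_a$ of degree $a-1$ with
\[
\theta(q_a)\le\frac{m-1}{\binom{m-1}{a}}\sqrt{\frac{m}{m-1-2a}} .
\]
\end{prop}

\begin{prop}\label{propex}
Let $n\ge2$, $k\ge1$ and $N\ge4(n+1)\binom{n+2k}{n}$. Then
\[
D_n(N)\ge\frac{(2k+1)N}{n\,2^{n+1}} .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemma \ref{filtration}(a) gives $h<k_n$. By Lemma \ref{filtration}(b)
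and Proposition \ref{propLP}, it is enough to arrange that $\eta\le1$.

If $7\le n\le13$, then $k_n=3$ and $h\le2$. Since
$\theta_2\le\frac8{15}$, we have
$\eta\le\frac8{15}+\frac76(\frac8{15})^2<1$.

Now let $n\ge14$, so that $m\ge13$, and put $a_*=\lfloor m/2\rfloor-1$.
Use the polynomials of Proposition \ref{proppoly} for $a\le a_*$, and
take $q_a=q_{a_*}$ for $a>a_*$. First, $\theta_2\le\frac5{26}<0.193$.
For $3\le a<a_*$ we have $m-1-2a\ge3$, and at most $(m-10)/2$ of these
indices exceed $3$. Hence
\begin{align*}
\sum_{3\le a<a_*}\theta_a
&\le(m-1)\sqrt{\frac m3}\left(\frac1{\binom{m-1}3}
+\frac{m-10}{2\binom{m-1}4}\right)\\
&=\frac{6\sqrt{3m}\,(m-8)}{(m-2)(m-3)(m-4)}<0.19 ,
\end{align*}
because the last fraction decreases for $m\ge13$. Next, the inequality
$\binom{2l}{l}\ge4^l/(2\sqrt l)$ gives, for either parity of $m$,
\[
\binom{m-1}{a_*}\ge\frac67\cdot\frac{2^{m-1}}{\sqrt{2m}}
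\ge\frac35\cdot\frac{2^{m-1}}{\sqrt m}.
\]
So $\theta_a\le\frac{20}3m^22^{-n}$ for $a\ge a_*$. In particular every
$\theta_a$ is at most $\frac15$. Therefore, whatever the value of $h$,
\begin{equation}\label{eta}
\eta\le\frac{37}{30}\Big(0.383+\frac{20}3m^22^{-n}h\Big)
\le0.48+8.3\,m^22^{-n}h .
\end{equation}
In our case $h\le2^n/n^3$. As $m^2/n^3\le13^2/14^3$, we get
$\eta\le0.48+0.512<1$. The last assertion of the theorem follows from
(\ref{whitney}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Take $k=3\cdot2^{n-1}$ in Proposition \ref{propex}. For
$N\ge4(n+1)\binom{n+3\cdot2^n}{n}$ and $n\ge3$ we obtain
\[
D_n(N)>\frac{3N}{2n}\ge\frac{N}{n-1}.
\]
If $n\ge10$, then
\[
4(n+1)\binom{n+3\cdot2^n}{n}\le
\frac{4(n+1)(3.01)^n}{n!}\,2^{n^2}\le2^{n^2},
\]
since the fraction is less than $1$ at $n=10$ and decreases afterwards.
Finally, Theorem \ref{mainthm} gives
$N_0(n)\ge\binom{m+k_n}{m}\ge\big(\frac{m+k_n}{m}\big)^m\ge(2^n/n^4)^{n-1}$.
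\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
We use $\binom ln\le(el/n)^n$ and $(4n+4)^{1/n}\le\sqrt{12}$. If
$N<4(n+1)\binom{3n}{n}$, then $N^{1/n}<3e\sqrt{12}<32$, and
(\ref{whitney}) gives
\[
D_n(N)\ge \frac N{2n}\ge2^{-n}N\ge2^{-n-5}N^{1+1/n}.
\]
Otherwise, let $k\ge n$ be the largest integer with
$4(n+1)\binom{n+2k}{n}\le N$. Since $n+2k+2\le\frac85(2k+1)$,
\[
N^{1/n}<e\sqrt{12}\;\frac{n+2k+2}{n}<\frac{16(2k+1)}{n},
\]
and the lower bound follows from Proposition \ref{propex}.

Now let $n\ge14$. Lemma \ref{filtration}(a) gives $h^m\le m!\,N\le
(m/2)^mN$. By (\ref{eta}), $\max\{1,\eta\}\le1+5m^32^{-n}N^{1/m}$. The
upper bound follows from Lemma \ref{filtration}(b) and Proposition
\ref{propLP}.
\end{proof}

\section{Proof of Proposition \ref{propLP}}

For square integrable functions $T,U$ on $\PP(V)$ whose values are
Hermitian operators on $W$, put $(T,U)=\int\tr(T(x)U(x))\,dx$ and
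$\|T\|^2=(T,T)$. Let $T^{(j)}$ denote the component of $T$ with entries
in ${\cal H}_j$. For $x\in\Omega$ let $\Pi_a(x)$ be the orthogonal
projection of $W$ onto $S_a(x)$. The complement of $\Omega$ has measure
zero, so
\begin{equation}\label{norms}
\tr\Pi_a^{(0)}=r_a,\qquad\sum_{j\ge0}\|\Pi_a^{(j)}\|^2=\|\Pi_a\|^2=r_a .
\end{equation}

\begin{lem}\label{relation}
Let $a,b\ge1$. Let $q$ be a polynomial of degree less than $a$ such
that the sequence $q(\lambda_j)/C_j$ is bounded. Then
\[
\sum_{j\ge0}(-1)^j\,\frac{q(\lambda_j)}{C_j}\,
\big(\Pi_a^{(j)},\Pi_b^{(j)}\big)=0 .
\]
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function with compact support in $\Omega$ and
$0\le\chi\le1$. Then $T=\chi\Pi_a$ and $U=\chi\Pi_b$ are smooth on
$\PP(V)$.

Let $x,y\in\operatorname{supp}\chi$, and let $Z\in S_a(x)$ be a unit
vector. Then $\la f(z),Z\ra=\la z,x\ra^aG(z)$, and by compactness the
coefficients of $G$ are bounded independently of $x$ and $Z$. Hence
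$\la f(to+y),Z\ra=O(|\la x,y\ra|^a)$ for $t=0,1,\dots,d$. These $d+1$
vectors $f(to+y)$ span $S_1(y)$, whose dimension is constant on
$\operatorname{supp}\chi$. So every unit vector in $S_b(y)\subset
S_1(y)$ is a combination of them with bounded coefficients. It follows
that
\[
0\le\tr\big(T(x)U(y)\big)\le \text{const}\cdot|\la x,y\ra|^{2a}
\qquad\text{for all }x,y .
\]
By Lemma \ref{zonal},
\[
\sum_{j\ge0}\big(T^{(j)},U^{(j)}\big)R_j(t)=(T,M_tU)=O(t^a)
\qquad(t\to0).
\]

Since $T$ and $U$ are smooth, $(T^{(j)},U^{(j)})$ decays faster than
any power of $j$. Also $|R_j|\le1$ on $[0,1]$, so by Markov's
inequality each derivative of $R_j$ grows at most polynomially in $j$.
We may therefore differentiate the series termwise. Its Taylor
coefficients of order $i<a$ vanish. The polynomials
$\prod_{l<i}(\lambda_l-\lambda)$ with $i<a$ span all polynomials of
degree less than $a$, so (\ref{jacobi}) gives the asserted identity for
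$T$ and $U$. Because $q(\lambda_j)/C_j$ is bounded, this identity is
preserved under limits in $L^2$. Letting $\chi$ tend to $1$ on $\Omega$
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLP}]
Apply Lemma \ref{relation} with $a=b=1$ and $q=m-1$, and add
(\ref{norms}). This gives
\[
\sum_{j\ge0}\Big(1+(-1)^j\frac{m-1}{C_j}\Big)\|\Pi_1^{(j)}\|^2=r_1 .
\]
The coefficient equals $m$ for $j=0$ and $0$ for $j=1$. For $j\ge2$ it
is at least $1-\frac{m-1}{C_3}=1-\frac6{m(m+1)}\ge\frac67$. With
$\sigma^2=\sum_{j\ge2}\|\Pi_1^{(j)}\|^2$, we obtain
\begin{equation}\label{first}
m\|\Pi_1^{(0)}\|^2\le r_1-\frac67\sigma^2 .
\end{equation}

For $2\le a\le h$, apply Lemma \ref{relation} with $q=q_a$, once with
$b=a$ and once with $b=1$. The term $j=1$ is absent because
$q_a(\lambda_1)=0$. By (\ref{norms}) and the Cauchy--Schwarz
inequality,
\[
m\|\Pi_a^{(0)}\|^2\le\theta_ar_a,\qquad
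m\big|\big(\Pi_a^{(0)},\Pi_1^{(0)}\big)\big|\le\theta_a\sqrt{r_a}\,\sigma .
\]
Put $Y=\sum_{a=2}^h\Pi_a^{(0)}$ and $r'=\sum_{a=2}^hr_a$. Then
\begin{equation}\label{second}
m\|Y\|^2\le\Big(\sum_{a=2}^h\sqrt{\theta_ar_a}\Big)^2\le
r'\sum_{a=2}^h\theta_a,
\end{equation}
and
\begin{equation}\label{third}
2m\big|\big(Y,\Pi_1^{(0)}\big)\big|
\le2\sigma\Big(r'\sum_{a=2}^h\theta_a^2\Big)^{1/2}
\le\frac67\sigma^2+\frac76\,r'\sum_{a=2}^h\theta_a^2 .
\end{equation}
Adding (\ref{first}), (\ref{second}) and (\ref{third}) yields
$m\|\Pi_1^{(0)}+Y\|^2\le r_1+\eta r'$. Now $\Pi_1^{(0)}+Y$ is a
constant Hermitian operator of trace $r_1+r'$ on a space of dimension
$N-1$. Therefore
\[
\frac{m(r_1+r')^2}{N-1}\le r_1+\eta r'\le\max\{1,\eta\}(r_1+r'),
\]
which is the required inequality.
\end{proof}

\section{Proof of Proposition \ref{proppoly}}

\begin{proof}[Proof of Proposition \ref{proppoly}(a)]
Since $\lambda_1=m$, we have $q_2(\lambda_1)=0$. For $j\ge2$,
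\[
m\,\frac{|q_2(\lambda_j)|}{C_j}=\frac{(j-1)(j+m)}{C_j}.
\]
Passing from $j$ to $j+1$ multiplies this by
$\frac{j(j+1)(j+m+1)}{(j-1)(j+m)(j+m-1)}$. Here the denominator exceeds
the numerator by
\[
(m-4)j(j+m)-m(m-1)\ge m^2-3m-16>0 .
\]
So the supremum is attained at $j=2$, where it equals
$\frac{2(m+2)}{m(m-1)}$.
\end{proof}

For part (b) we use a Wilson polynomial \cite{Wi80}. We derive the
required properties from its Rodrigues formula.

\begin{lem}\label{wilson}
Let $\nu\ge1$ be an integer with $\mu:=m-3-2\nu>0$, and let
$\delta=(m-1)/\binom{m-1}{\nu+1}$. There is a real polynomial $p$ of
degree $\nu$ such that
\[
p(0)=1,\qquad p(\lambda_1)=\delta^2,\qquad
\sum_{j\ge1}(2j+m-1)\frac{p(\lambda_j)^2}{C_j^2}=\frac{\delta^2}{\mu}.
\]
\end{lem}

\begin{proof}
Put $u_0=(m-1)/2$, so that $\lambda_j=(u_0+j)^2-u_0^2$. To each level
$l=0,\dots,\nu$ we attach the parameters
\[
\alpha=u_0+1+\frac l2,\qquad\beta_1=u_0-\frac l2,\qquad
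\beta_2=\beta_3=u_0-1-\frac l2 .
\]
Let $w_l$ be the corresponding function (\ref{weight}), and put
\[
I_l(g)=\sum_{u=\alpha,\alpha+1,\dots}2u\,w_l(u)g(u),\qquad
A_l(u)=(u+\alpha)\prod_{i=1}^3(u-\beta_i).
\]
Then $w_l(u)=O(u^{4l-2m+4})$ as $u\to\infty$. Moreover
\begin{equation}\label{pearson}
w_{l+1}(u\pm\tfrac12)=w_l(u)A_l(\pm u),\qquad
w_0(u_0+j)=\frac1{(m-2)!^2\,C_j^2}\quad(j\ge1).
\end{equation}
On even polynomials define the operators
\[
{\cal R}_lg(u)=\frac{A_l(u)g(u+\frac12)-A_l(-u)g(u-\frac12)}{2u},
\qquad{\cal D}g(u)=\frac{g(u+\frac12)-g(u-\frac12)}{2u}.
\]
They produce even polynomials. Up to terms of lower degree,
\[
{\cal R}_lu^{2i}=(4-m+2l+i)u^{2i+2},\qquad{\cal D}u^{2i}=i\,u^{2i-2}.
\]
Hence $P={\cal R}_0{\cal R}_1\cdots{\cal R}_{\nu-1}1$ has degree
$2\nu$, and its leading coefficient is
\[
\prod_{l=0}^{\nu-1}(3-m+\nu+l)=(-1)^\nu\frac{(m-3-\nu)!}{\mu!}.
\]

Let $g$ and $G$ be even polynomials of degrees at most $2(\nu-l-1)$ and
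$2(\nu-l)$. By (\ref{pearson}), summation by parts gives
\[
I_l(G\,{\cal R}_lg)=-I_{l+1}(g\,{\cal D}G).
\]
Indeed, the lower boundary term vanishes because $A_l(-\alpha)=0$, and
the upper one is $O(u^{-2\mu})$. Applying this identity $\nu$ times, we
obtain $I_0(P^2)=(-1)^\nu I_\nu({\cal D}^\nu P)$. By Lemma
\ref{dougall},
\[
I_\nu(1)=\frac{(\mu-1)!\,\nu!\,(\nu+1)!^2}{(m-2-\nu)!^2\,(m-3-\nu)!}.
\]
Consequently
\begin{equation}\label{Pnorm}
I_0(P^2)=\nu!\,\frac{(m-3-\nu)!}{\mu!}\,I_\nu(1)
=\frac{\nu!^2\,(\nu+1)!^2}{\mu\,(m-2-\nu)!^2}.
\end{equation}

Since $A_l(\beta_1)=A_l(-\alpha)=0$, we have
\begin{align*}
{\cal R}_lg(\beta_1)&=(l+1)(m-2-l)^2\,g(\beta_1-\tfrac12),\\
{\cal R}_lg(\alpha)&=(l+1)(l+2)^2\,g(\alpha+\tfrac12).
\end{align*}
The arguments on the right are the parameters $\beta_1$ and $\alpha$ of
level $l+1$. Therefore
\[
P(u_0)=\nu!\,\frac{(m-2)!^2}{(m-2-\nu)!^2},\qquad
P(u_0+1)=\nu!\,(\nu+1)!^2 .
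\]
Define $p$ by $p(u^2-u_0^2)=P(u)/P(u_0)$. As
$\delta=(\nu+1)!\,(m-2-\nu)!/(m-2)!$, the lemma follows from these two
values, (\ref{pearson}) and (\ref{Pnorm}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppoly}(b)]
Apply Lemma \ref{wilson} with $\nu=a-1$. Then $1\le\mu=m-1-2a\le m-7$
and $\delta\le\frac6{(m-2)(m-3)}\le\frac1m$. The polynomial
\[
q_a=\frac{p-\delta^2}{1-\delta^2}
\]
satisfies $q_a(0)=1$ and $q_a(\lambda_1)=0$. For $j\ge2$ the lemma
gives $|p(\lambda_j)|/C_j\le\delta/\sqrt{(m+3)\mu}$. Using $C_j\ge
m(m-1)/2$ and $\sqrt{(m+3)\mu}\le m-1$, we get
\[
\frac{|q_a(\lambda_j)|}{C_j}
\le\frac{1+2m^{-2}}{1-m^{-2}}\cdot\frac{\delta}{\sqrt{(m+3)\mu}}
\le\frac{\delta}{\sqrt{m\mu}} .
\]
The last step holds because the first factor is at most
$1+\frac1m\le\sqrt{1+\frac3m}$. Thus $\theta(q_a)\le\delta\sqrt{m/\mu}$.
\end{proof}

\section{Proof of Proposition \ref{propex}}

Fix $n\ge2$ and $k\ge1$. In this section we write $z=(z_1,y)$ with
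$y\in\CC^{n-1}$, and we put
\[
s=\binom{n+k-1}{k},\quad b=\binom{n+2k}{n},\quad
c=\binom{n+2k}{n-1},\quad\ell=\binom{n+k}{n}.
\]
For a holomorphic function $g$, let $Jg=(\p^\beta g)_{|\beta|=k}$,
viewed as a row of length $s$. For a smooth function $\Phi$, let
$[\Phi]$ be the $s\times s$ matrix
$(\ov\p^\alpha\p^\beta\Phi)_{|\alpha|=|\beta|=k}$. Then
$[\,\ov{g_1}g_2\,]=(Jg_1)^*(Jg_2)$ for holomorphic $g_1,g_2$. Also
$[\Phi]=0$ on $\p\BB^n$ whenever $\Phi$ is a smooth multiple of
$(|z|^2-1)^{2k+1}$.

\begin{lem}\label{base}
There are polynomial matrices $B$ and $E$, each with $s$ columns and
together with at most $(n+1)b$ rows, such that $B^*B+E^*E=2I$ on
$\p\BB^n$ and the rows of $B$ span $\{Jg:\deg g\le2k\}$ over $\CC$.
\end{lem}

\begin{proof}
For $k\le i\le2k$, let $B_i$ have the rows
$\epsilon^{i-k}J(z^\gamma)/\gamma!$ with $|\gamma|=i$, where
$\epsilon>0$. Then $B_k=I$. If $g$ is homogeneous of degree $i+1>k$,
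Euler's identity gives $(i+1-k)Jg=\sum_lz_lJ(\p_lg)$. Hence
\[
B_{i+1}=A_i(z\otimes B_i),
\]
where $A_i$ is a constant matrix and $z\otimes B_i$ is obtained by
stacking $z_1B_i,\dots,z_nB_i$. For small $\epsilon$ we have
$\|A_i\|\le\frac12$.

Put $E_i=(I-2A_i^*A_i)^{1/2}(z\otimes B_i)$ for $k\le i<2k$, and
$E_{2k}=B_{2k}$. On the sphere,
$E_i^*E_i=B_i^*B_i-2B_{i+1}^*B_{i+1}$ for $i<2k$. Summing gives
$\sum E_i^*E_i=2I-\sum B_i^*B_i$. Let $B$ and $E$ be obtained by
stacking the $B_i$ and the $E_i$. They have at most $b$ and $nb$ rows.
\end{proof}

\begin{lem}\label{poles}
For each integer $\tau\ge1$ there is a rational matrix $\Theta$ with
$s$ columns and at most $(n+1)b+\tau c$ rows, holomorphic near
$\ov{\BB^n}$, with the following properties.
\begin{enumerate}
\item[(a)] $\Theta^*\Theta=I$ on $\p\BB^n$.
\item[(b)] The least common denominator of the minors of
$\Theta(z_1,0)$ has degree at least $\tau\ell$.
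\end{enumerate}
\end{lem}

\begin{proof}
Put $K=2k+1$. For $0<a<1$ let
\[
q=1-az_1,\qquad\psi=\big(z_1-a,\ \sqrt{1-a^2}\,y\big).
\]
Then $|\psi|^2-|q|^2=(1-a^2)(|z|^2-1)$. By the multinomial theorem,
$\big[\,|\psi|^{2K}/|q|^2\big]=T_a^*T_a$, where the $c$ rows of $T_a$
are positive multiples of
\[
J\Big(\frac{y^\gamma(z_1-a)^{K-|\gamma|}}{1-az_1}\Big),\qquad
|\gamma|\le K .
\]
By the binomial theorem,
\[
\Phi_a=\frac{|\psi|^{2K}-(|\psi|^2-|q|^2)^K}{|q|^2}
\]
is a real polynomial of degree at most $2k$ in $z$ and at most $2k$ in
$\ov z$. So $[\Phi_a]=B^*G_aB$ for a constant Hermitian matrix $G_a$.
Since $\Phi_a-|\psi|^{2K}/|q|^2$ is a smooth multiple of
$(|z|^2-1)^{2k+1}$ near the sphere,
\begin{equation}\label{key}
T_a^*T_a=B^*G_aB\qquad\text{on }\p\BB^n .
\end{equation}

Choose distinct $a_1,\dots,a_\tau\in(0,1)$, and take $\epsilon>0$ so
small that $G=I-\epsilon\sum_iG_{a_i}$ is positive definite. Let
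$\sqrt2\,\Theta$ be obtained by stacking
\[
G^{1/2}B,\quad E,\quad\sqrt\epsilon\,T_{a_1},\ \dots,\
\sqrt\epsilon\,T_{a_\tau}.
\]
Then (a) follows from Lemma \ref{base} and (\ref{key}).

For (b), consider the $s$ rows of $T_a$ with $|\gamma|\le k$. The
columns correspond to the operators $\p_y^\beta\p_{z_1}^{k-|\beta|}$
with $|\beta|\le k$. On $y=0$ this square submatrix is diagonal. Its
diagonal entries are nonzero multiples of
\[
\p_{z_1}^{\,k-|\gamma|}\,\frac{(z_1-a)^{K-|\gamma|}}{1-az_1},
\]
which has a pole of exact order $k+1-|\gamma|$ at $z_1=1/a$. So its
determinant has a pole of order $\sum_{|\gamma|\le
k}(k+1-|\gamma|)=\ell$ there. The points $1/a_i$ are distinct, and (b)
follows.
\end{proof}

It remains to pass from a matrix to a map. The mechanism, namely that
generic constant feedback makes all poles simple, is familiar in linear
systems theory; compare \cite{DW73}.

\begin{lem}\label{feedback}
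Let $\Theta$ be a rational $M\times s$ matrix, holomorphic near
$\ov{\BB^n}$, with $\Theta^*\Theta=I$ on $\p\BB^n$. Let $Q_0(\zeta)$ be
the least common denominator of the minors of $\Theta(\zeta,0)$, and
suppose that $\deg Q_0\ge1$. Then there is a map $F\in
Rat(\BB^n,\BB^M)$ with $\deg(F)\ge\deg Q_0$.
\end{lem}

\begin{proof}
By the maximum principle, $\|\Theta\|\le1$ on $\ov{\BB^n}$. Let $R$ be
a constant $s\times M$ matrix with $\|R\|<1$, and let $0\ne v\in\CC^s$.
The rational maps
\[
X=(I-R\Theta)^{-1}v,\qquad Y=\Theta X
\]
are holomorphic near $\ov{\BB^n}$, and $X=v+RY$. Put
$A=(I-R^*R)^{1/2}$, $w=A^{-1}R^*v$ and $\rho=(|v|^2+|w|^2)^{1/2}$. Then
\[
|AY-w|^2-\rho^2=|Y|^2-|v+RY|^2=|\Theta X|^2-|X|^2 ,
\]
which vanishes on the sphere. So $F=(AY-w)/\rho$ belongs to
$Rat(\BB^n,\BB^M)$ as soon as it is nonconstant. It suffices to choose
$R$ and $v$ so that $Y(\zeta,0)$ has at least $\deg Q_0$ distinct
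poles.

Regard the entries of $R$ as variables, and consider
\[
\Delta(R,\zeta)=Q_0(\zeta)\det\big(I-R\Theta(\zeta,0)\big).
\]
By the Cauchy--Binet formula, $\Delta$ is a linear combination of $1$
and the minors of $R$, and these are linearly independent. Up to sign,
the coefficients are $Q_0$ and the products of $Q_0$ with the minors of
$\Theta(\zeta,0)$. These coefficients are polynomials without a common
zero. So $\Delta$ is a polynomial with no nonconstant factor depending
on $\zeta$ alone. It has degree at most one in each entry of $R$, and
therefore has no repeated factor. Also $\Delta(0,\zeta)=Q_0(\zeta)$.

Consequently, for $R$ outside a proper algebraic set, $\Delta(R,\cdot)$
has at least $\deg Q_0$ distinct roots, none of which is a root of
$Q_0$. Fix such an $R$ with $\|R\|<1$. The matrix
$(I-R\Theta(\zeta,0))^{-1}$ has a pole at each of these roots. For $v$
outside finitely many proper subspaces, so does $X(\zeta,0)$. Since
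$X=v+RY$, so does $Y(\zeta,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
We have $c=\frac{nb}{2k+1}\le(n+1)b\le\frac N4$. Hence
\[
\tau:=\Big\lfloor\frac{N-(n+1)b}{c}\Big\rfloor
\ge\frac{3N}{4c}-1\ge\frac N{2c}.
\]
Apply Lemmas \ref{poles} and \ref{feedback}, and add zero components if
necessary. We obtain a map in $Rat(\BB^n,\BB^N)$ of degree at least
\[
\tau\ell\ge\frac{(2k+1)N}{2n}\cdot\frac\ell b
=\frac{(2k+1)N}{2n}\prod_{i=1}^n\frac{k+i}{2k+i}
\ge\frac{(2k+1)N}{n\,2^{n+1}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{CGYY26}

\bibitem[AHJY16]{AHJY16} J. Andrews, X. Huang, S. Ji and W. Yin,
Mapping $\BB^n$ into $\BB^{3n-3}$, Comm. Anal. Geom. 24 (2016),
279--300.

\bibitem[Ba35]{Ba35} W. N. Bailey, {\it Generalized Hypergeometric
Series}, Cambridge University Press, 1935.

\bibitem[CGYY26]{CGYY26} J. Chen, Y. Gao, W. Yin and P. Yuan, Degree
estimates for rational proper maps between balls, arXiv:2612.43394.

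\bibitem[DKR03]{DKR03} J. P. D'Angelo, \v S. Kos and E. Riehl, A sharp
bound for the degree of proper monomial mappings between balls, J.
Geom. Anal. 13 (2003), 581--593.

\bibitem[DL09]{DL09} J. P. D'Angelo and J. Lebl, On the complexity of
proper holomorphic mappings between balls, Complex Var. Elliptic Equ.
54 (2009), 187--204.

\bibitem[DW73]{DW73} E. J. Davison and S. H. Wang, Properties of linear
time-invariant multivariable systems subject to arbitrary output and
state feedback, IEEE Trans. Automat. Control 18 (1973), 24--32.

\bibitem[DGS75]{DGS75} P. Delsarte, J. M. Goethals and J. J. Seidel,
Bounds for systems of lines, and Jacobi polynomials, Philips Res. Rep.
30 (1975), 91--105.

\bibitem[Fo89]{Fo89} F. Forstneri\v c, Extending proper holomorphic
mappings of positive codimension, Invent. Math. 95 (1989), 31--61.

\bibitem[FW81]{FW81} P. Frankl and R. M. Wilson, Intersection theorems
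with geometric consequences, Combinatorica 1 (1981), 357--368.

\bibitem[GN21]{GN21} Y. Gao and S.-C. Ng, Local orthogonal maps and
rigidity of holomorphic mappings between real hyperquadrics,
arXiv:2110.04046.

\bibitem[Gr26]{Gr26} D. Grundmeier, A note on degree estimates for
proper holomorphic maps between balls, arXiv:2612.27049.

\bibitem[Hu99]{Hu99} X. Huang, On a linearity problem for proper
holomorphic maps between balls in complex spaces of different
dimensions, J. Differential Geom. 51 (1999), 13--33.

\bibitem[HJ01]{HJ01} X. Huang and S. Ji, Mapping $\BB^n$ into
$\BB^{2n-1}$, Invent. Math. 145 (2001), 219--250.

\bibitem[HJX06]{HJX06} X. Huang, S. Ji and D. Xu, A new gap phenomenon
for proper holomorphic mappings from $\BB^n$ into $\BB^N$, Math. Res.
Lett. 13 (2006), 515--529.

\bibitem[JY19]{JY19} S. Ji and W. Yin, D'Angelo conjecture in the third
gap interval, arXiv:1904.11661.

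\bibitem[Ko73]{Ko73} T. Koornwinder, The addition formula for Jacobi
polynomials and spherical harmonics, SIAM J. Appl. Math. 25 (1973),
236--246.

\bibitem[LP12]{LP12} J. Lebl and H. Peters, Polynomials constant on a
hyperplane and CR maps of spheres, Illinois J. Math. 56 (2012),
155--175.

\bibitem[Me06]{Me06} F. Meylan, Degree of a holomorphic map between
unit balls from $\CC^2$ to $\CC^n$, Proc. Amer. Math. Soc. 134 (2006),
1023--1030.

\bibitem[Wil80]{Wi80} J. A. Wilson, Some hypergeometric orthogonal
polynomials, SIAM J. Math. Anal. 11 (1980), 690--701.

\bibitem[Wit74]{Wi74} H. S. Witsenhausen, Spherical sets without
orthogonal point pairs, Amer. Math. Monthly 81 (1974), 1101--1102.

\end{thebibliography}

\end{document}
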